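\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Oceanic waves without diagonalization]{Trapping and dispersion of oceanic waves without diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheverry, Gallagher, Paul and Saint-Raymond on the shallow water system linearized around a zonal current: Poincar\'e waves disperse, and Rossby waves are trapped exactly when their frequency set meets a trapped ray. The proof rests on one identity between $3\times3$ matrices of differential operators. This identity yields the spectral gap between the two families of waves, the Rossby Hamiltonian, and the sign of the group velocity of Poincar\'e waves. No assumption on the critical points of the Coriolis parameter is needed. An example shows that the trapped set, called a submanifold in the original statement, may have singular points.
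\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background}
A rotating layer of fluid carries fast gravity waves, named after Poincar\'e, and slow waves, named after Rossby. The latter come from the variation of the Coriolis force with latitude. A zonal current can cancel the drift of a Rossby wave packet, but it is far too slow to hold back a Poincar\'e packet. This mechanism was proposed as an explanation of long-lived oceanic eddies, and Cheverry, Gallagher, Paul and Saint-Raymond turned it into a theorem in~\cite{CGPS}. Our purpose is to prove their theorem by simpler means.

\subsection{The model}
Let $x=(x_1,y)\in\R^2$ be the longitude and the latitude, $b(y)$ the Coriolis parameter, and $(\bar u(y),0)$ the current. In the scaling of~\cite{CGPS}, the fluctuations of height and velocity form a vector $V(t,x)\in\mathbf C^3$ which solves
\begin{equation}\label{syst}
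\e^2\partial_tV+\begin{pmatrix}
\e^2\bar u\,\partial_{x_1}&\e\partial_{x_1}&\e\partial_y\\
\e\partial_{x_1}&\e^2\bar u\,\partial_{x_1}&-b+\e^2\bar u'\\
\e\partial_y&b&\e^2\bar u\,\partial_{x_1}
\end{pmatrix}V=0 .
\end{equation}
The parameter $\e>0$ is small throughout.

\section{Main result and strategy of the proof}

We assume only that $b$ and $\bar u$ are smooth and real, with
\begin{equation}\label{hyp}
|b'|\le C(1+b^2),\qquad \bar u,\ \bar u'\in L^\infty(\R).
\end{equation}
These conditions follow from the assumptions of~\cite{CGPS}.

Let $\xi=(k,\eta)$ be the variable dual to $x$. The \textbf{Rossby Hamiltonian} is defined on $\{k\neq0\}$ by
\begin{equation}\label{tauR}
\tau_R:=kc,\qquad c:=\bar u(y)-\frac{b'(y)}{\rho},\qquad \rho:=k^2+\eta^2+b^2(y).
\end{equation}
Its flow $\Phi^t=(x^t,\xi^t)$ conserves $k$ and $c$, and is given by
\begin{equation}\label{ode}
\dot x_1=c+\frac{2k^2b'}{\rho^2},\qquad
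\dot y=\frac{2k\eta b'}{\rho^2},\qquad
\dot\eta=-k\bar u'+\frac{kb''}{\rho}-\frac{2kbb'^2}{\rho^2}.
\end{equation}
By~\eqref{hyp}, $\dot x$ is bounded along each trajectory. Hence $\dot\eta$ is bounded on bounded time intervals, and the flow is complete.

Following~\cite{CGPS}, we single out two sets of initial points in $\{k\ne0\}$:
\begin{itemize}
\item the \textbf{periodic} set $\mathcal P$, where $(y^t,\eta^t)$ is periodic and not constant;
\item the \textbf{asymptotic} set $\mathcal A$, where $|\eta^t|\to\infty$ and $y^t\to y_\infty\in\R$ as $t\to+\infty$, with $\bar u'(y_\infty)\ne0$.
\end{itemize}
Let $\Sigma$ be the complement of $\mathcal P\cup\mathcal A$ in $\{k\neq0\}$. It is contained in the exceptional set of~\cite{CGPS}, where asymptotic trajectories must also satisfy $b'(y_\infty)\neq0$.

A family $U_\e$, bounded in $L^2(\R^2)$, is \textbf{microlocalized} in a compact set $\mathcal C\subset\R^4$ if $U_\e=\Op(\chi)U_\e+O(\e^\infty)$ in $L^2$ for every $\chi\in C_c^\infty(\R^4)$ equal to $1$ near $\mathcal C$. The quantization $\Op$ and the $\e$-frequency set $\FS$ are recalled in Appendix~\ref{appB}.

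\subsection{Statement of the main result}

\begin{Thm}\label{main}
Assume~\eqref{hyp}. Let $\Lambda$ be the set of points of $\mathcal P\cup\mathcal A$ for which $x^t$ stays bounded as $t\to+\infty$. Then $\mathcal P\cup\mathcal A$ is open, and $\Lambda$ is the zero set of a smooth function $v$ on $\mathcal P\cup\mathcal A$. It is invariant under translations in $x_1$.

Let $U_{\e,0}$ be microlocalized in a compact set $\mathcal C$ which meets neither $\{k=0\}$ nor $\Sigma$. Then the solution of~\eqref{syst} with this datum is a sum $V_\e=V_\e^R+V_\e^P$ of two solutions with the following properties.
\begin{enumerate}
\item The set $\FS(V_\e^R(0))$ meets $\Lambda$ if and only if some compact set $K\subset\R^2$ satisfies
$$\|V_\e^R(t)\|_{L^2(K)}\neq O(\e^\infty)\quad\text{for all }t\ge0 .$$
\item For every compact set $\Omega\subset\R^2$ and every $t>0$,
$$\|V_\e^P(t)\|_{L^2(\Omega)}=O(\e^\infty).$$
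\end{enumerate}
Consequently $\FS(V_\e^R(0))$ meets $\Lambda$ if and only if some compact set $K$ satisfies $\|V_\e(t)\|_{L^2(K)}\neq O(\e^\infty)$ for all $t>0$.
\end{Thm}

\begin{Rem}
This is Theorem~1 of~\cite{CGPS} under weaker assumptions. In particular, part~(2) is proved there when $b^2$ tends to infinity and has a single, nondegenerate critical point. Our formulation corrects theirs in two places.

(a) In~\cite{CGPS} the trapped set $\Lambda$ is called a submanifold. What is shown there is that it contains a hypersurface under further assumptions. The word cannot be taken literally: Appendix~\ref{appA} gives coefficients which satisfy all the assumptions of~\cite{CGPS} and for which $\Lambda$ is not a submanifold. We also show there that $\Lambda\cap\mathcal A$ is always a smooth hypersurface (possibly empty), and that the same holds for $\Lambda$ after adding almost any constant to $\bar u$.

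(b) The Hamiltonian printed in~\cite{CGPS} has the opposite sign in front of $b'$. Lemma~\ref{symbol} shows that~\eqref{tauR} is the one which governs~\eqref{syst}, so $\Sigma$ and $\Lambda$ are understood with this sign. The two expressions are exchanged by $b\mapsto-b$, which affects no assumption on the coefficients.
\end{Rem}

\subsection{Some related studies}
The proof in~\cite{CGPS}, announced in~\cite{CGPS0} for $\bar u=0$, reduces~\eqref{syst} to three scalar equations by quantizing, to all orders, the roots of a characteristic polynomial. Poincar\'e waves are then treated with a Fourier integral operator, a Bohr--Sommerfeld normal form and stationary phase.

The closest later work is that of Gallagher, Paul and Saint-Raymond~\cite{GPS}; see also~\cite{Paul}. It diagonalizes the system by normal forms, computes the Rossby Hamiltonian from a general subprincipal formula, and obtains dispersion from the propagation estimates of Mourre theory. It already allows $b^2$ to have several nondegenerate critical points. It also covers non-zonal currents, which we do not, but it gives no trapping criterion.

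We construct no Poincar\'e propagator and invoke no abstract decay theorem. The proof uses Riesz projections, Cauchy's theorem and the calculus of compactly supported symbols. It uses no result of~\cite{CGPS} or~\cite{GPS}.

Several ideas are borrowed. The two classes of trajectories and the criterion of zero mean drift come from~\cite{CGPS}. For constant $b$, the identity~\eqref{key} below is the Duffin--Kemmer relation for spin-one matrices~\cite{Kemmer}; on the spin-one structure of shallow water waves see~\cite{DMV,Faure}. Treating a Riesz projection as a pseudodifferential operator goes back to Helffer and Sj\"ostrand~\cite{HS}; see also~\cite{BG}. Complex translation of a momentum is the method of Combes and Thomas~\cite{CT}, and its link with positive commutators is developed in~\cite{EMR}. Decay is deduced from powers of the resolvent as in~\cite{JMP}.

\subsection{Organization of the paper}
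Section~\ref{split} proves the identity and deduces a spectral gap, which defines the decomposition. Section~\ref{rossby} reads the Rossby Hamiltonian off the same identity and proves part~(1). Section~\ref{poincare} proves part~(2) by moving $k$ into the complex plane. The last assertion of the theorem follows from~(1) and~(2), since the escape time found in the proof of~(1) can be taken positive. Appendix~\ref{appA} discusses the sets $\Sigma$ and $\Lambda$ and is not used in the proof. Appendix~\ref{appB} lists the standard semiclassical facts we need. We do not revisit the nonlinear theorem of~\cite{CGPS}.

\section{Separation of the two families of waves}\label{split}

\subsection{The fibered operator}
Write~\eqref{syst} as $i\e^2\partial_tV=HV$. After the Fourier transform
$$\widehat V(k):=\int e^{-ix_1k/\e}\,V(x_1,\cdot)\,dx_1,$$
the operator $H$ acts on $L^2(\R_y;\mathbf C^3)$ as
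$$
H(k)=L(k)+\e k\bar u+\e^2N,\qquad
L(k):=\begin{pmatrix}0&k&\e D_y\\ k&0&ib\\ \e D_y&-ib&0\end{pmatrix}.
$$
Here $D=-i\partial$, and the matrix $N$ has the single nonzero entry $-i\bar u'$. We set $M:=\|\bar u'\|_\infty$.

Let $\mathcal D$ be the space of $W\in L^2$ such that $L(0)W\in L^2$. Truncation and mollification show that $C_c^\infty$ is dense in $\mathcal D$ for the graph norm. Hence $L(k)$ is self-adjoint on $\mathcal D$ for real $k$, and so is $L(k)+\e k\bar u$. It follows that
\begin{equation}\label{growth}
\|e^{-itH/\e^2}\|\le e^{M|t|},\qquad
\|(H-z)^{-1}\|\le\e^{-2}\ \text{ if }\ \Im z=\nu:=(M+1)\e^2,
\end{equation}
and likewise for each $H(k)$, $k\in\R$. For complex $\zeta$, the operator $H(\zeta)$ is a bounded perturbation of $H(0)$, affine in $\zeta$. We write $R(z):=(H-z)^{-1}$ and $R(\zeta,z):=(H(\zeta)-z)^{-1}$.

Fix $r>0$ such that $\mathcal C$ lies in $\mathcal O:=\{(x,\xi):4r<|k|<1/r\}$, and set
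$$I:=\{k\in\R:\ 4r\le|k|\le1/r\}.$$
Constants may depend on $r$ but never on $\e$.

\subsection{An algebraic identity}
Let
$$S:=\partial_kL=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
E:=\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix}.$$
Multiplying the matrices gives
\begin{equation}\label{key}
LSL=\begin{pmatrix}0&k^2&k\e D_y\\ k^2&0&ikb\\ k\e D_y&-ikb&[\e D_y,ib]\end{pmatrix}
=kL+\e b'E .
\end{equation}
The quantity $\langle SW,W\rangle$ is the zonal energy flux of $W$. The next lemma says that a wave of nonzero frequency $\tau$ carries its energy at the speed $k/\tau$.

\begin{Lem}\label{flux}
Let $k\in I$, and let $\tau$ be real with $|\tau|\ge r$. If $W\in\mathcal D$ satisfies $\|W\|=1$ and $d:=\|(L(k)-\tau)W\|\le1$, then
$$\big|\tau\langle SW,W\rangle-k\big|\le C\,(d+\e|\tau|).$$
\end{Lem}

\begin{proof}
First let $W=(w_0,w_1,w_2)$ be any element of $C_c^\infty$. The middle component of $LW$ is $kw_0+ibw_2$, so $\|bw_2\|\le\|LW\|+|k|\|W\|$. By~\eqref{key} and~\eqref{hyp},
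$$\big|\langle SLW,LW\rangle-k\langle LW,W\rangle\big|\le\e\int|b'|\,|w_2|^2\,dy\le C\e\big(\|LW\|^2+\|W\|^2\big).$$
The inequality between the outer terms extends to $\mathcal D$ by density. For $W$ as in the statement, insert $LW=\tau W+(L-\tau)W$. This gives
$$\big|\tau^2\langle SW,W\rangle-k\tau\big|\le C(|\tau|d+\e\tau^2),$$
and we divide by $|\tau|$.
\end{proof}

\subsection{The Rossby projection}\label{riesz}
Let $k\in I$ and $r\le|\tau|\le3r$. Since $\|S\|=1$, the left-hand side in Lemma~\ref{flux} is at least $r$. For small $\e$ this keeps $d$ away from $0$, so $\tau$ is not in the spectrum of the self-adjoint operator $L(k)$. The circle $|z|=2r$ is therefore at distance at least $r$ from that spectrum.

If $\Re\zeta=k\in I$ and $|\Im\zeta|\le\e$, then $\|H(\zeta)-L(k)\|=O(\e)$. A Neumann series gives $\|R(\zeta,z)\|\le2/r$ on the circle. We may thus define the Riesz projection
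$$\Pi(\zeta):=\frac i{2\pi}\oint_{|z|=2r}R(\zeta,z)\,dz .$$
It has the usual properties~\cite[Theorem III.6.17]{Kato}. It is holomorphic in $\zeta$ and commutes with $H(\zeta)$. Both $\Pi(\zeta)$ and $H(\zeta)\Pi(\zeta)=\frac i{2\pi}\oint zR(\zeta,z)\,dz$ are uniformly bounded. Finally $R(\zeta,z)(1-\Pi(\zeta))$ extends holomorphically in $z$ to the disc, so the maximum principle gives
\begin{equation}\label{disc}
\|R(\zeta,z)(1-\Pi(\zeta))\|\le C\qquad\text{for }|z|\le2r .
\end{equation}

Let $\one_I$ and $\Pi$ be the operators on $L^2(\R^2)$ with fibers $\one_I(k)$ and $\one_I(k)\Pi(k)$. They are bounded projections which commute with $H$. We define
$$V_\e^R:=\Pi V_\e,\qquad V_\e^P:=(1-\Pi)V_\e .$$
Both are exact solutions of~\eqref{syst}.

\section{Study of the Rossby waves}\label{rossby}

From now on, $\equiv$ denotes equality up to $O(\e^\infty)$, in $L^2(\R^2)$ or in operator norm. A \emph{symbol} is a smooth $3\times3$ matrix $a\sim\sum_{j\ge0}\e^ja_j(x,\xi)$ supported in a compact subset of $\mathcal O$ independent of $\e$. We write $T\in\Psi$ if $T\equiv\Op(a)$ for some symbol $a$, and we call $a_0$ the principal symbol of $T$.

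\subsection{The Rossby Hamiltonian}
Let $\ell(x,\xi)$ be the Hermitian matrix obtained from $L(k)$ by replacing $\e D_y$ with $\eta$. Its eigenvalues are $0$ and $\pm\sqrt\rho$, and its kernel is spanned by $(ib,\eta,-k)$. The orthogonal projection $\Pi_0$ on this kernel satisfies
\begin{equation}\label{pi0}
\Pi_0\ell=\ell\,\Pi_0=0,\qquad \Pi_0E\,\Pi_0=\frac{k^2}\rho\,\Pi_0 .
\end{equation}

\begin{Lem}\label{symbol}
For every symbol $a$, the operators $\Pi\Op(a)$ and $\e^{-1}H\Pi\Op(a)$ belong to $\Psi$. Their principal symbols are $\Pi_0a_0$ and $\tau_R\Pi_0a_0$.
\end{Lem}

\begin{proof}
For any symbol $q$, the operator $\Op(q)$ maps $L^2$ into $C_c^\infty$, and $H\Op(q)=\Op(H^\sharp q)$. Here $H^\sharp$ is the differential operator obtained from $H$ by replacing $\e D_x$ with $\xi+\e D_x$. We define $L^\sharp$ in the same way. Both reduce to $\ell$ when $\e=0$.

On $\mathcal O$ we have $\sqrt\rho>4r$, so $\ell-z$ is invertible for $|z|=2r$. We can therefore solve $(H^\sharp-z)q_z=a+O(\e^\infty)$ order by order, uniformly on the circle, starting from $(\ell-z)^{-1}a_0$. Thus $(H-z)\Op(q_z)\equiv\Op(a)$. Apply the bounded operator with fibers $\one_I(k)R(k,z)$, integrate over the circle, and use~\eqref{cut}. We obtain
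$$\Pi\Op(a)\equiv\Op(p),\qquad p:=\frac i{2\pi}\oint q_z\,dz,\qquad p_0=\Pi_0a_0 .$$
This proves the assertion on $\Pi\Op(a)$.

Since $\ell p_0=0$, we have $L^\sharp p=\e f$ and $H^\sharp p=\e g$, where $f$ and $g$ are symbols and $g_0=f_0+k\bar u\,p_0$. As $H\Pi$ is bounded,
$$H\Pi\Op(a)=(H\Pi)\,\Pi\Op(a)\equiv H\Pi\Op(p)=\e\,\Pi\Op(g).$$
By the first part, $\e^{-1}H\Pi\Op(a)$ belongs to $\Psi$, with principal symbol $\Pi_0g_0$. To compute it, apply~\eqref{key} to $\Op(p)$. The terms of order $\e$ read
$$\ell Sf_0=kf_0+b'Ep_0 .$$
Multiplying by $\Pi_0$ and using~\eqref{pi0}, we find $\Pi_0f_0=-(kb'/\rho)\,p_0$. Hence $\Pi_0g_0=\tau_R\,p_0$.
\end{proof}

\begin{Prop}\label{transport}
The set $F:=\FS(V_\e^R(0))$ is a compact subset of $\mathcal C$. For every $t$, the family $V_\e^R(t)$ is microlocalized in $\Phi^t(F)$, and $\FS(V_\e^R(t))=\Phi^t(F)$.
\end{Prop}

\begin{proof}
If $\chi_0\in C_c^\infty(\mathcal O)$ equals $1$ near $\mathcal C$, then $V_\e^R(0)\equiv\Pi\Op(\chi_0)U_{\e,0}$. By Lemma~\ref{symbol}, this family is microlocalized in $\mathcal C$, hence in $F\subset\mathcal C$.

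Fix $t$. Choose a real $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $\bigcup_{|s|\le|t|}\Phi^s(F)$, and set
$$T:=\e^{-1}H\Pi\Op(\chi)+(1-\Pi)\Op(\chi\tau_R),\qquad Z(s):=e^{-isT/\e}V_\e^R(0).$$
By Lemma~\ref{symbol}, $T$ belongs to $\Psi$ and has the \emph{scalar} principal symbol $\chi\tau_R$. By Lemma~\ref{egorov}, $Z(t)$ is microlocalized in $\Phi^t(F)$, and $\Op(\chi)Z(s)\equiv Z(s)$ uniformly for $|s|\le|t|$. On this interval,
$$i\e^2\partial_s(\Pi Z)=H\Pi\Op(\chi)Z\equiv H(\Pi Z),\qquad \Pi Z(0)=V_\e^R(0).$$
Duhamel's formula and~\eqref{growth} give $V_\e^R(t)\equiv\Pi Z(t)\equiv\Pi\Op(\chi)Z(t)$. So $V_\e^R(t)$ is microlocalized in $\Phi^t(F)$.

The same argument, run backwards from $V_\e^R(t)$, gives $F\subset\Phi^{-t}(\FS(V_\e^R(t)))$. This proves the equality.
\end{proof}

\subsection{The dynamical system}

\begin{Prop}\label{drift}
The sets $\mathcal P$ and $\mathcal A$ are open. There is a smooth function $v$ on $\mathcal P\cup\mathcal A$ such that
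\begin{equation}\label{linear}
x^t=(tv,0)+O(1)\qquad\text{for }t\ge0,
\end{equation}
uniformly for initial points in a compact subset of $\mathcal P\cup\mathcal A$. On $\mathcal A$ one has $v=c$.
\end{Prop}

\begin{proof}
Since~\eqref{linear} determines $v$, it suffices to argue near a given point $m$.

$\bullet$ \emph{Periodic trajectories.} We work in the variables $(y,\eta,k)$. The vector field $k(\partial_\eta c,-\partial_yc,0)$ does not vanish at $m$. So $(c,k)$ are coordinates on a small surface through $m$ transverse to this field. By the implicit function theorem, the points of the surface close to $m$ return to it after a time $t_*$ which is smooth and close to the period of $m$. Since $c$ and $k$ are conserved, each of them returns to itself.

All points near $m$ thus belong to $\mathcal P$, with a smooth period $t_*$. Set $v:=t_*^{-1}\int_0^{t_*}\dot x_1\,dt$. Then $x^t-(tv,0)$ has period $t_*$, which gives~\eqref{linear}.

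$\bullet$ \emph{Asymptotic trajectories.} Let $(c_0,k_0)$ be the value of $(c,k)$ at $m$. Let $J$ be a compact interval centered at $y_\infty$ on which $\bar u'\neq0$, and let $\sigma$ be the sign of $-k_0\bar u'$ on $J$. For $y\in J$, $k$ near $k_0$ and large $|\eta|$, formulas~\eqref{tauR} and~\eqref{ode} give
\begin{equation}\label{large}
\bar u(y)-c=O(\eta^{-2}),\qquad \dot\eta=-k\bar u'(y)+O(\eta^{-2}),\qquad \dot x_1=c+O(\eta^{-4}).
\end{equation}
In particular $\bar u(y_\infty)=c_0$, so $\bar u\neq c_0$ on $\partial J$. Hence there are $\eta_0,\kappa>0$ such that, for $(c,k)$ near $(c_0,k_0)$,
$$y\in J\ \text{ and }\ |\eta|\ge\eta_0\quad\Longrightarrow\quad y\notin\partial J\ \text{ and }\ \sigma\dot\eta\ge\kappa .$$
A trajectory with such $(c,k)$ cannot leave the open set $\{y\in\operatorname{int}J,\ \sigma\eta>\eta_0\}$.

The trajectory of $m$ satisfies $\sigma\dot\eta\ge\kappa$ for large $t$, so it lies in this open set at some time $t_0$. The same is then true for all initial points near $m$. Their trajectories satisfy $y^t\in J$ and $\sigma\eta^t\ge\eta_0+\kappa(t-t_0)$ for $t\ge t_0$. By~\eqref{large}, $\bar u(y^t)\to c$. As $\bar u$ is injective on $J$, $y^t$ converges, and these points belong to $\mathcal A$. Finally $\dot x_1-c=O((1+t)^{-4})$ uniformly, which gives~\eqref{linear} with $v=c$.
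\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}
By~\eqref{linear} we have $\Lambda=\{v=0\}$. This set is invariant under translations in $x_1$, because~\eqref{ode} is.

Suppose that $F$ contains a point of $\Lambda$. Choose a compact set $K$ whose interior contains the corresponding curve $(x^t)_{t\ge0}$. By Proposition~\ref{transport}, $\FS(V_\e^R(t))$ has a point above the interior of $K$ for every $t\geq0$. So $\|V_\e^R(t)\|_{L^2(K)}\neq O(\e^\infty)$.

Suppose now that $F\cap\Lambda=\emptyset$. Since $F$ is a compact subset of $\mathcal P\cup\mathcal A$, the function $|v|$ has a positive lower bound on $F$. Let $K$ be any compact set. By~\eqref{linear}, $\Phi^t(F)$ is disjoint from $K\times\R^2$ for all large $t$. For such $t$, Proposition~\ref{transport} gives $\|V_\e^R(t)\|_{L^2(K)}=O(\e^\infty)$. \qed

\section{Study of the Poincar\'e waves}\label{poincare}

\subsection{The strategy}
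We express the solution through the resolvent on the line $\Im z=\nu$. Each integration by parts in $z$ gains a factor $\e^2/t$ and costs one more resolvent, whose norm is at most $\e^{-2}$. Moving $k$ by $\e$ into the appropriate half-plane lowers this cost to $O(\e^{-3/2})$, and it is harmless for bounded $x_1$. Each step then gains $\e^{1/2}$.

\subsection{A resolvent estimate}

\begin{Lem}\label{res}
Let $k\in I$ and $z=\tau+i\nu$, with $r\le|\tau|\le\e^{-1/2}$. Let $\sigma$ be the sign of $k\tau$, and let $\zeta=k-i\sigma\theta$ with $0\le\theta\le\e$. For $\e$ small, independently of these parameters, $H(\zeta)-z$ is invertible and
$$\|R(\zeta,z)\|\le\big(\e^2+r\theta\sqrt\e\,\big)^{-1}.$$
\end{Lem}

\begin{proof}
Let $W\in\mathcal D$ with $\|W\|=1$, and set $G:=(H(\zeta)-z)W$. We claim that $\|G\|\ge\e^2+r\theta\sqrt\e$. We may assume that $\|G\|\le\e$. Then $\|(L(k)-\tau)W\|=O(\e)$, and Lemma~\ref{flux} gives
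$$\tau\langle(S+\e\bar u)W,W\rangle=k+O(\sqrt\e).$$
Since $|k|\ge4r$, it follows that $\sigma\langle(S+\e\bar u)W,W\rangle\ge r/|\tau|\ge r\sqrt\e$. Now $H(\zeta)=H(k)-i\sigma\theta(S+\e\bar u)$, so
$$-\Im\langle G,W\rangle=\sigma\theta\langle(S+\e\bar u)W,W\rangle+\nu-\e^2\Im\langle NW,W\rangle\ge r\theta\sqrt\e+\e^2 .$$
This proves the claim. For $\theta=0$ the operator is invertible by~\eqref{growth}. The lower bound $\e^2$ holds for all $\theta$, so invertibility extends to $0\le\theta\le\e$ by successive Neumann series.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(2)}
We may enlarge $\Omega$ to a strip $[-X,X]\times\R$. Choose $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $\mathcal C$, and set
$$U:=\Op(\chi)U_{\e,0},\qquad U^P:=(\one_I-\Pi)U .$$
By~\eqref{cut} and~\eqref{growth}, $V_\e^P(t)\equiv e^{-itH/\e^2}U^P$. We claim that for $n\ge2$ and $z=\tau+i\nu$,
\begin{equation}\label{powers}
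\|R(z)^nU^P\|_{L^2(\Omega)}\le
\begin{cases}C_n\,\e^{-1-3n/2}&\text{if }|\tau|\le\e^{-1/2},\\ C_n\,|\tau|^{-n}&\text{if }|\tau|\ge\e^{-1/2}.\end{cases}
\end{equation}

$\bullet$ \emph{The case $|\tau|\le r$.} The left-hand side is $O(1)$ by~\eqref{disc}.

$\bullet$ \emph{The case $r\le|\tau|\le\e^{-1/2}$.} Fourier inversion gives
$$\big(R(z)^nU^P\big)(x_1,\cdot)=\frac1{2\pi\e}\int_Ie^{ix_1k/\e}R(k,z)^n\big(1-\Pi(k)\big)\widehat U(k)\,dk .$$
The function $U$ is supported in a fixed compact set. So $\widehat U(\zeta)$ is entire, and it is $O(1)$ in $L^2(\R_y)$ for $|\Im\zeta|\le\e$. In that strip we also have $|e^{ix_1\zeta/\e}|\le e^X$ for $|x_1|\le X$.

On each of the two intervals which form $I$, the sign $\sigma$ of $k\tau$ is constant. By Lemma~\ref{res} and Cauchy's theorem, we may replace the interval by its translate by $-i\sigma\e$, together with two vertical segments. On the translate, $\|R(\zeta,z)\|\le r^{-1}\e^{-3/2}$. On the vertical segments, $\|R(\zeta,z)\|\le\e^{-2}$ and $\widehat U(\zeta)=O(\e^\infty)$ by~\eqref{tail}. This gives~\eqref{powers}.

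$\bullet$ \emph{The case $|\tau|\ge\e^{-1/2}$.} Call a family $W$ \emph{regular} if, for each $j\geq0$, $\|H^jW\|$ is bounded uniformly in $\e$ and $\tau$. The family $U$ is regular because $H^j\Op(\chi)\in\Psi$. So is $U^P$, because $\one_I-\Pi$ is bounded and commutes with $H$. Iterating $zR(z)=-1+R(z)H$ gives
$$zR(z)W=-\sum_{j=0}^4z^{-j}H^jW+z^{-4}R(z)H^5W,$$
and $\|z^{-4}R(z)\|\le1$ by~\eqref{growth}. Hence $zR(z)$ preserves regular families. Therefore $z^nR(z)^nU^P$ is bounded, which completes the proof of~\eqref{powers}.

\smallskip
To conclude, we use the Laplace transform formula
$$\int_0^\infty e^{i\tau s}\,s^{n-1}e^{-\nu s}e^{-isH}U^P\,ds=(-i)^n(n-1)!\,R(\tau+i\nu)^nU^P .$$
By~\eqref{powers}, the right-hand side is $O(\e^{-3(n+1)/2})$ in $L^1(\R_\tau;L^2(\Omega))$. Fourier inversion at $s=t/\e^2$ gives
$$\|e^{-itH/\e^2}U^P\|_{L^2(\Omega)}\le C_n\,e^{(M+1)t}\,t^{1-n}\,\e^{(n-7)/2}.$$
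Since $n$ is arbitrary, part~(2) follows, and Theorem~\ref{main} is proved. \qed

\appendix

\section{On the sets $\Sigma$ and $\Lambda$}\label{appA}

\subsection{The exceptional set is negligible}
Suppose, as in~\cite{CGPS}, that $\bar u$ has compact support and that $b'$ has finitely many zeros. Then $\Sigma$ has measure zero.

Indeed, fix $k\neq0$. Let $B$ consist of $0$ and of the critical values of $\bar u$ and of $(y,\eta)\mapsto c$. This set is null by Sard's theorem. So is $c^{-1}(B)$, since $\partial_\eta c\neq0$ almost everywhere. A trajectory with $c\notin B$ follows a regular level curve, so it is periodic or tends to infinity in the $(y,\eta)$ plane. Moreover $y^t$ is bounded: otherwise $|b'|\ge|c|(k^2+b^2)$ on a half-line, and $\arctan(b/k)$ would be unbounded. In the non-periodic case we therefore have $|\eta^t|\to\infty$ and $\bar u(y^t)\to c$. The equation $\bar u=c$ has finitely many roots, all simple, so the initial point belongs to $\mathcal A$.

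\subsection{The trapped set is usually a hypersurface}
On $\mathcal A$ we have $v=c$, and $dc\neq0$ because $(y^t,\eta^t)$ is not constant. So $\Lambda\cap\mathcal A$ is a smooth hypersurface, possibly empty. Next, replacing $\bar u$ by $\bar u+\alpha$ leaves $\mathcal P$ and $\mathcal A$ unchanged and replaces $v$ by $v+\alpha$. By Sard's theorem, $\Lambda$ is then a smooth hypersurface, possibly empty, for almost every $\alpha\in\R$.

\subsection{A singular trapped set}

\begin{Prop}
Let $b(y)=1+4y+\delta\sin(y/\delta)$ and $\bar u=\alpha\psi$, where $\psi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$ and is positive in the interior of its support. For every small $\delta>0$ there is $\alpha\neq0$ such that $\Lambda\cap\mathcal P$ is not a submanifold of $\R^4$.
\end{Prop}

Here $b'\ge3$ and all derivatives of $b$ are bounded. So every assumption of~\cite{CGPS} on $b$ and $\bar u$ holds, including the one on the critical point of $b^2$.

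\begin{proof}
We consider trajectories with $k>0$ on which $Y:=y/\delta$ stays in $(-\pi,\pi)$. There $\bar u=\alpha$, $b=1+\delta(4Y+\sin Y)$ and $b'=\beta(Y):=4+\cos Y$. Instead of $(c,k)$ we use the conserved quantities
$$\mu:=\alpha-c=\beta/\rho,\qquad s:=\mu(1+k^2),$$
in the range $1/8\le\mu\le2$, $3<s<5$. By~\eqref{ode},
$$\dot x_1=\alpha-\mu+2\mu(s-\mu)/\beta(Y).$$

In the time $t/\delta$, the motion of $(Y,\eta)$ has the Hamiltonian $-k\beta/\rho$. This function does not involve $\alpha$, and it is smooth in $\delta$ up to $\delta=0$. For $\delta=0$, the orbits are the regular closed curves $\mu\eta^2=\beta(Y)-s$, and the time element is proportional to $\beta(\beta-s)^{-1/2}dY$. For $(s,\mu)$ in a compact set, these orbits persist for small $\delta$. Moreover $w_\delta(s,\mu):=v-\alpha$ converges in $C^2$, as $\delta\to0$, to
$$w_0=-\mu+\frac{2\mu(s-\mu)}{\bar\beta(s)},\qquad
\bar\beta(s):=s+\frac{\int(\beta-s)^{1/2}\,dY}{\int(\beta-s)^{-1/2}\,dY}\in(s,5).$$
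The integrals are taken over $\{|Y|<\pi,\ \beta>s\}$.

We have $\partial_\mu^2w_0<0$. The maximum of $w_0$ in $\mu$ is reached at $(2s-\bar\beta)/4\in(1/4,5/4)$, and equals
$$m_0(s)=\frac{(2s-\bar\beta)^2}{8\bar\beta}>0 .$$
As $s\to5$, $m_0\to5/8$. As $s\to3$, the first integral in $\bar\beta$ has a positive limit, while the second, a pendulum period, diverges logarithmically. So $\bar\beta\to3$ and $(\bar\beta-s)/(s-3)\to\infty$. For $s$ near $3$ this gives $2s-\bar\beta<3<\bar\beta$, so $m_0$ tends to $3/8$ from below. Hence there is an interval $[s_1,s_2]\subset(3,5)$ on which the minimum of $m_0$ is smaller than both end values.

For small $\delta$ and $s\in[s_1,s_2]$, these properties persist. We have $\partial_\mu^2w_\delta<0$, the maximum $m_\delta(s)>0$ of $w_\delta(s,\cdot)$ is reached at an interior point, and $m_\delta$ is not minimal at $s_1$ or $s_2$. Let $s_*$ be its largest minimizer, and choose $\alpha:=-m_\delta(s_*)$. The Morse lemma with a parameter provides local coordinates $(s,\lambda)$ in which
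$$v=m_\delta(s)-m_\delta(s_*)-\lambda^2 .$$
The zero set $\Gamma$ of this function is the union of the two graphs $\lambda=\pm(m_\delta(s)-m_\delta(s_*))^{1/2}$. They are defined on both sides of $s_*$, meet at $s_*$, and are disjoint for $s>s_*$. Thus $\Gamma$ has empty interior and contains three arcs which meet only at a common end point. So it is not a submanifold of the plane. Taking $x_1$ and the time along the orbit as further coordinates, $\Lambda$ is locally $\R^2\times\Gamma$, which is not a submanifold either.
\end{proof}

\section{Standard facts of semiclassical analysis}\label{appB}

The facts in the first two paragraphs can be found in~\cite[Chapter 2]{Martinez} or~\cite[Chapters 4 and 8]{Zworski}. The notation $\equiv$ and the class $\Psi$ were defined in Section~\ref{rossby}.

\subsection{Symbolic calculus}
We use the left quantization
$$\Op(a)W(x):=(2\pi\e)^{-2}\iint e^{i(x-x')\cdot\xi/\e}a(x,\xi)W(x')\,dx'd\xi .$$
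For compactly supported symbols, $\Op(a)$ is uniformly bounded on $L^2$, and $\Op(a)^*=\Op(a_0^*)+O(\e)$. Moreover
$$\Op(a)\Op(q)\equiv\Op(p),\qquad p\sim\sum_\gamma\frac{\e^{|\gamma|}}{\gamma!}\,\partial_\xi^\gamma a\,D_x^\gamma q .$$
Every formal series $\sum\e^ja_j$ whose terms are supported in one compact set is the expansion of a symbol (Borel's lemma). These statements are uniform with respect to smooth parameters in a compact set.

\subsection{Frequency set}
A point $m$ lies outside $\FS(U_\e)$ if $\Op(\chi)U_\e\equiv0$ for some $\chi\in C_c^\infty$ with $\chi(m)=1$. Suppose that $U_\e$ is microlocalized in some compact set. Then $\FS(U_\e)$ is the smallest such set, and $TU_\e$ is microlocalized in it for every $T\in\Psi$. For a compact set $K\subset\R^2$, the norm $\|U_\e\|_{L^2(K)}$ is $O(\e^\infty)$ if $\FS(U_\e)$ is disjoint from $K\times\R^2$. It is not $O(\e^\infty)$ if $\FS(U_\e)$ meets $\operatorname{int}K\times\R^2$.

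\subsection{Localization in $k$}
Let $a$ be a symbol and $U=\Op(a)W$. Suppose that $|\Im\zeta|\le\e$ and $\Re\zeta\notin\operatorname{int}I$. Then $|k-\zeta|\ge(1+|\zeta|)/C$ on the support of $a$. Repeated integration by parts in $\int e^{ix_1(k-\zeta)/\e}a(x,\xi)\,dx_1$ gives, for every $j$,
\begin{equation}\label{tail}
\|\widehat U(\zeta)\|_{L^2(\R_y)}\le C_j\,\e^j(1+|\zeta|)^{-1}\|W\| .
\end{equation}
By Plancherel's theorem, it follows that
\begin{equation}\label{cut}
\one_I\Op(a)\equiv\Op(a).
\end{equation}

\subsection{Propagation}
We recall the proof of the following classical lemma, because our lower order terms are matrices and need not be Hermitian.

\begin{Lem}\label{egorov}
Let $T\in\Psi$ have a real scalar principal symbol $h$, with Hamiltonian flow $\phi^s$. Let $Z_0$ be microlocalized in a compact set $F\subset\mathcal O$, and set $Z(s):=e^{-isT/\e}Z_0$. Let $J$ be a compact interval, possibly a point, and let $\chi\in C_c^\infty$ equal $1$ near $\bigcup_{s\in J}\phi^s(F)$. Then $Z(s)$ is bounded and $Z(s)\equiv\Op(\chi)Z(s)$, uniformly for $s\in J$.
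\end{Lem}

\begin{proof}
Since $T-T^*=O(\e)$, the group $e^{-isT/\e}$ is uniformly bounded for bounded $s$. Let $a(0)\in C_c^\infty(\mathcal O)$ equal $1$ near $F$, with support so small that $\chi=1$ near $\phi^s(\operatorname{supp}a(0))$ for $s\in J$. We solve
$$\partial_s\Op(a(s))+\frac i\e\,[T,\Op(a(s))]\equiv0$$
order by order. If $h+\e h_1+\cdots$ is the symbol of $T$, the equation at order $\e^j$ is
$$\partial_sa_j+\{h,a_j\}+i[h_1,a_j]=f_j,$$
where $f_j$ is a linear differential expression in $a_0,\dots,a_{j-1}$. These are linear ordinary differential equations along $\phi^s$, so each $a_j(s)$ is supported in $\phi^s(\operatorname{supp}a(0))$.

Up to $O(\e^\infty)$, the function $\Op(a(s))Z(s)$ solves the same equation as $Z(s)$, with the same datum. Hence $Z(s)\equiv\Op(a(s))Z(s)$. Since $\Op(\chi)\Op(a(s))\equiv\Op(a(s))$ for $s\in J$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

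\bibitem{BG} J. Bolte and R. Glaser, \emph{A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators}, Comm. Math. Phys. 247 (2004), 391--419.

\bibitem{CGPS0} C. Cheverry, I. Gallagher, T. Paul and L. Saint-Raymond, \emph{Trapping Rossby waves}, C. R. Math. Acad. Sci. Paris 347 (2009); arXiv:0901.2991.

\bibitem{CGPS} C. Cheverry, I. Gallagher, T. Paul and L. Saint-Raymond, \emph{Semiclassical and spectral analysis of oceanic waves}, Duke Math. J. 161 (2012), 845--892; arXiv:1005.1146.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{DMV} P. Delplace, J. B. Marston and A. Venaille, \emph{Topological origin of equatorial waves}, Science 358 (2017), 1075--1077.

\bibitem{EMR} M. Engelmann, J. S. M{\o}ller and M. G. Rasmussen, \emph{Local spectral deformation}, arXiv:1508.03474.

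\bibitem{Faure} F. Faure, \emph{Manifestation of the topological index formula in quantum waves and geophysical waves}, arXiv:1901.10592.

\bibitem{GPS} I. Gallagher, T. Paul and L. Saint-Raymond, \emph{On the propagation of oceanic waves driven by a strong macroscopic flow}, in Nonlinear Partial Differential Equations, Abel Symposia 7, Springer, 2012; arXiv:1011.4435.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Analyse semi-classique pour l'\'equation de Harper II}, M\'em. Soc. Math. France 40 (1990).

\bibitem{JMP} A. Jensen, E. Mourre and P. Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{Kemmer} N. Kemmer, \emph{The particle aspect of meson theory}, Proc. Roy. Soc. London A 173 (1939), 91--116.

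\bibitem{Martinez} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.

\bibitem{Paul} T. Paul, \emph{Rossby waves trapped by quantum mechanics}, arXiv:1303.2444.

\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
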